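# The Logical Width of Quantified Conjunctive Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We define cores for quantified conjunctive queries and prove that the core determines the least number of variables with which a query can be expressed in first order logic. This settles a conjecture of Chen, Mogavero and Thompson. The result extends to free variables, to counting logic and to Boolean combinations of queries.

## 1 Introduction

The theory of query minimisation begins with Chandra and Merlin [6], who showed that every conjunctive query has a smallest equivalent, its *core*. Attention later turned from the number of atoms to the number of variables, which governs the cost of bottom-up evaluation [18]. The least number of variables with which a query can be written in first order logic is its *logical width*. For a Boolean conjunctive query it is the treewidth of the core plus one. Dalmau, Kolaitis and Vardi [12] proved this optimal among conjunctive queries. Bova and Chen [3] proved it optimal among all formulas, and extended the result to existential positive queries.

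Universal quantifiers make the problem harder: for positive formulas, minimal width is not computable [2]. Between conjunctive queries and positive formulas lie the *quantified conjunctive queries* (QCQs), built with $\wedge$, $\exists$ and $\forall$. Chen, Mogavero and Thompson [11] recently computed the logical width of QCQ sentences without *self-joins*, that is, in which no relation symbol occurs twice. They conjectured that the logical width of an arbitrary QCQ is obtained by passing to a suitable core and then rewriting. They left open both the definition of the core and the treatment of free variables.

In this paper we prove the conjecture. More precisely, we show that:

1. every QCQ, with or without free variables, has a core, unique up to isomorphism;
2. its logical width is given by the treewidths of graphs read off the core, and is attained by rewriting the core;
3. counting quantifiers and infinite conjunctions never save a variable, even on finite structures;
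4. deciding whether the logical width is at most a given number is NP-complete;
5. logical width is computable for all Boolean combinations of QCQs.

The last class contains, up to equivalence, the queries of both [3] and [11].

*Term models.* The canonical model of a QCQ consists of Skolem terms [8], and entailment is witnessed by maps from variables to terms [4]. Such maps can nest function symbols deeply. We show that between equivalent cores they cannot: they only rename variables. This remains true in a finite quotient of the term model.

*Parity structures.* For a lower bound one needs two structures that the query separates and that formulas with few variables do not. As in [11], we first give each variable its own domain and each atom its own relation. The structures are then built from parity constraints, following Cai, Fürer and Immerman [5].

*Self-joins.* The main step returns to one domain and shared relation symbols. A universal variable now ranges over elements meant for other variables, and an atom may use a tuple meant for another atom. We attach an independent parity structure to every generic copy of the core inside the finite term model. Each element represents at most one variable in each copy, which keeps the two structures indistinguishable. The rigidity of cores forces any attempt to satisfy the query through one of these copies.

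*A first example.* Let $\gamma_n$, for $n\ge2$, be the conjunctive query describing the directed $n\times n$ grid, with horizontal edges $H$ and vertical edges $V$. It is a core in the classical sense and has logical width $n+1$. Now take
$$\kappa=\forall u.\forall v.\exists y.\;H(u,y)\wedge V(v,y).$$
The Skolem function of $y$ fills in a grid point by point, so $\kappa$ entails $\gamma_n$. The core of $\kappa\wedge\gamma_n$ is therefore $\kappa$, and its logical width is $3$. Detecting the redundancy takes terms whose depth grows with $n$.

*Synopsis.* Queries and their normal forms are recalled in §2. Cores are defined in §3, where we state the main result (Theorem 3.2). Term models are studied in §4 and parity structures in §5. The two are combined in §6, and §7 treats Boolean combinations. Proofs not given in the text are in the appendices.

## 2 Quantified Conjunctive Queries

Signatures are finite and relational. Structures are finite and non-empty. Entailment $\models$ and equivalence $\equiv$ refer to all such structures and all assignments.

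*Syntax.* QCQs, from now on simply *queries*, are generated by
$$\varphi::=R(v_1,\dots,v_r)\mid\top\mid\varphi\wedge\varphi\mid\exists y.\varphi\mid\forall u.\varphi .$$
No variable is quantified twice, or is both free and quantified. Each variable is thus *free*, *existential* or *universal*, and $\mathrm{fv}(\varphi)$ is the set of free ones. By an atom of $\varphi$ we mean an occurrence of an atom.

We write $v<v'$ if the quantifier of $v$ stands to the left of that of $v'$. Pulling out the quantifiers in this order gives an equivalent prenex query.

*Width.* The *width* of a formula is the largest number of free variables of a subformula. The *logical width* $\mathrm{lw}(\gamma)$ is the least width of a first order formula, with equality, that is equivalent to $\gamma$. We do not require equivalent formulas to have the same free variables. If one does, as in [11], one takes the maximum of $\mathrm{lw}(\gamma)$ and $|\mathrm{fv}(\gamma)|$.

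*Counting formulas* extend first order logic with the quantifiers $\exists^{\ge n}$ and with infinite conjunctions. Our lower bounds use Hella's bijective game [14], in the following form.

**Definition 2.1.** Let $\mathbf A,\mathbf B$ be structures of the same size. A *$k$-system* is a set $\mathcal F$ of partial isomorphisms from $\mathbf A$ to $\mathbf B$, each of size at most $k$, such that:

1. $\mathcal F$ is closed under restriction;
2. for each $p\in\mathcal F$ with $|p|<k$ there is a bijection $g\colon A\to B$ with $p\cup\{(a,g(a))\}\in\mathcal F$ for all $a\in A$.

**Lemma 2.2.** *Members of a $k$-system preserve the truth value of all counting formulas of width at most $k$.*

*Normal forms.* We push universal quantifiers inwards and group the existential ones. The resulting blocks and their graphs are a version of the regions used in [10, 11]; see also [7].

**Definition 2.3.** *Factors* are defined inductively.

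1. An atom is a factor.
2. If $\chi$ is a factor and $u\in\mathrm{fv}(\chi)$, then $\forall u.\chi$ is a factor.
3. Let $\chi_1,\dots,\chi_m$, with $m\ge1$, be factors of the first two kinds. Let $Y$ be a set of variables such that the sets $\mathrm{fv}(\chi_i)\cap Y$ are non-empty, cover $Y$ and form a connected hypergraph. Then $\beta=\exists Y.(\chi_1\wedge\dots\wedge\chi_m)$ is a factor, called a *block*.

A query is *normal* if it is a conjunction of factors, with $\top$ as the empty conjunction.

The graph $G_\beta$ of a block has vertex set $Y\cup\mathrm{fv}(\beta)$. Two distinct vertices are adjacent if both lie in some $\mathrm{fv}(\chi_i)$ or both lie in $\mathrm{fv}(\beta)$. The *block width* of a normal query is
$$\mathrm{bw}(\varphi)=\max\bigl\{\,|\mathrm{fv}(\varphi)|,\ |\mathrm{fv}(\alpha)|,\ \mathrm{tw}(G_\beta)+1\,\bigr\},$$
where $\alpha$ ranges over its atoms, $\beta$ ranges over its blocks, and $\mathrm{tw}$ is treewidth.

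**Lemma 2.4.**

1. *From a query one can compute an equivalent normal query with the same number of atoms.*
2. *A normal query $\varphi$ can be rewritten to a query of width at most $\mathrm{bw}(\varphi)$ by regrouping conjunctions, reordering existential quantifiers and pushing them inwards.*
3. *Any two atoms of a factor $\chi$ are joined by a chain of atoms in which neighbours share an existential variable bound in $\chi$.*

In a normal query every variable occurs in an atom. By (3), a factor without existential quantifiers has exactly one atom. In any other factor, each atom contains an existential variable bound in that factor.

Only part of the order $<$ matters. For $u$ universal and $y$ existential in a normal query, put
$$u\prec y\ \text{ if $\exists y$ is in the scope of $\forall u$},\qquad y\prec u\ \text{ if $y$ is free in the subformula $\forall u.\chi$}.$$
The transitive closure $\prec^+$ is contained in $<$.

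## 3 Cores

**Definition 3.1.** A *core* is a normal query such that replacing any one atom by $\top$ gives an inequivalent query. A *core of $\varphi$* is a core equivalent to $\varphi$.

Every query has a core: normalise, delete a redundant atom if there is one, and repeat. Our main result is the following.

**Theorem 3.2.** *Let $\varphi$ be a query and $\psi$ a core of $\varphi$. Then $\mathrm{lw}(\varphi)=\mathrm{bw}(\psi)$. Moreover, no counting formula of smaller width is equivalent to $\varphi$.*

The algorithm of [10, 11] finds a query of least width among those reachable by a set of sound rewriting rules, which include those of Lemma 2.4(2). By Theorem 3.2, running it on a core of $\varphi$ yields a query of width $\mathrm{lw}(\varphi)$. This is the conjecture of [11].

For the algorithmic statements we use the theorem of Bova and Mogavero [4] that entailment between QCQ sentences over finite structures is in NP. It also covers queries with free variables $x_1,\dots,x_n$. Indeed, for new unary symbols $P_i$,
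$$\varphi\models\psi\quad\text{iff}\quad\exists\bar x.\Bigl(\varphi\wedge\bigwedge_iP_i(x_i)\Bigr)\models\exists\bar x.\Bigl(\psi\wedge\bigwedge_iP_i(x_i)\Bigr),$$
as one sees by interpreting each $P_i$ as a singleton. In particular, cores are computable.

**Corollary 3.3.** *Given a query $\varphi$ and a number $k$, deciding whether $\mathrm{lw}(\varphi)\le k$ is NP-complete.*

*Proof.* Guess a normal query $\psi$ with at most as many atoms as $\varphi$, certificates for $\varphi\equiv\psi$, and tree decompositions showing $\mathrm{bw}(\psi)\le k$. These have polynomial size. By Lemma 2.4 and Theorem 3.2, they exist exactly when $\mathrm{lw}(\varphi)\le k$. The problem is NP-hard already without self-joins [11]. ∎

## 4 Term Models

Fix a finite set $X$ containing the free variables of the queries under discussion, and treat its members as constants. From now on, structures come with an assignment of $X$.

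Let $\varphi$ be a query. Put $\mathrm{sk}(v)=v$ if $v$ is free or universal. If $y$ is existential, put $\mathrm{sk}(y)=f_y(u_1,\dots,u_r)$, where the $u_i$ are the universal variables whose scope contains $\exists y$. Extend $\mathrm{sk}$ to atoms. A structure satisfies $\varphi$ exactly when the symbols $f_y$ can be interpreted so that every $\mathrm{sk}(\alpha)$ holds for all values of the universal variables.

*Ground terms* are built from the $f_y$, the members of $X$, an infinite stock of new *generic constants*, and one further constant $*$.

**Definition 4.1.** A *homomorphism* $h\colon\psi\to\varphi$ sends the variables of $\psi$ to ground terms of $\varphi$ so that:

1. $h(x)=x$ for free $x$;
2. for universal $u$, the term $h(u)$ is a generic constant that occurs in no $h(v)$ with $v<u$;
3. for each atom $\alpha$ of $\psi$, the atom $h(\alpha)$ is an instance of $\mathrm{sk}(\alpha')$ for some atom $\alpha'$ of $\varphi$.

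This is a variant of the Skolem homomorphisms of [4].

**Lemma 4.2.** *If there is a homomorphism $\psi\to\varphi$, then $\varphi\models\psi$.*

*Finite term models.* Finite algebras that reflect the unifiability of terms are known [4, 15], and truncating Skolem terms is a standard way to obtain finite models [16]. We need a version in which shallow terms are represented exactly.

Fix $s\ge1$. Let $N$ be the largest number of nodes in a term cut off below depth $2s$, the root having depth $0$. Choose a finite set $C$ of more than $sN$ generic constants.

We evaluate ground terms over the $f_y$, $X$ and $C$ as trees whose nodes carry a symbol and a *colour* in $\{1,\dots,N\}$. The tree $[f(t_1,\dots,t_r)]$, for $r\ge0$, has root symbol $f$. Its subtrees are $[t_1],\dots,[t_r]$, cut off below depth $2s-1$. Its root gets the least colour that is not used at any other node.

These trees form a finite algebra $M$. Without its colours, $[t]$ is $t$ cut off below depth $2s$. Hence
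$$\text{if $t$ has depth less than $2s$ and $[t']=[t]$, then $t'=t$.}\tag{1}$$

The *term model* $\mathbf M$ of $\varphi$ has domain $M$ and assigns $[x]$ to $x\in X$. Its tuples are the values of the atoms $\mathrm{sk}(\alpha)$ as the universal variables range over $M$. Clearly $\mathbf M\models\varphi$.

Say that $s$ is *large for* $\psi$ if $s\ge n_1+n_2n_3$, where $\psi$ has $n_1$ variables and $n_2$ atoms, and $\varphi$ has $n_3$ universal variables.

An assignment $a$ of all the variables of $\psi$ in $M$ is *fresh* if $a(x)=[x]$ for free $x$, and each universal $u$ receives a constant of $C$ that occurs in no $a(v)$ with $v<u$. If $s$ is large for $\psi$ and values are chosen in the order $<$, such a constant is always available, since $|C|>sN$.

**Lemma 4.3 (Lifting).** *Let $s$ be large for $\psi$, and let $a$ be a fresh assignment that satisfies all atoms of $\psi$ in $\mathbf M$. Then there is a homomorphism $h\colon\psi\to\varphi$, with generic constants from $C$, such that $a(v)=[h(v)]$ whenever $*$ does not occur in $h(v)$.*

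**Corollary 4.4.** *If $s$ is large for $\psi$, the following are equivalent: $\varphi\models\psi$; $\mathbf M\models\psi$; there is a homomorphism $\psi\to\varphi$.*

*Proof.* The first implies the second because $\mathbf M\models\varphi$. Given the second, go through the prenex form of $\psi$, choosing fresh constants for universal variables and witnesses for existential ones. Lemma 4.3 then gives the third. Lemma 4.2 closes the cycle. ∎

*Rigidity.* An *isomorphism* of normal queries is a bijection between their variables that fixes the free ones, preserves the kind of each variable, carries the atoms bijectively to the atoms, and preserves and reflects $\prec$.

**Proposition 4.5 (Rigidity).** *Let $\varphi,\psi$ be equivalent cores and $h\colon\psi\to\varphi$ a homomorphism. There are an isomorphism $\pi$ from $\psi$ to $\varphi$, and an injection $\theta$ from the universal variables of $\varphi$ to the generic constants, such that $h(v)=\mathrm{sk}(\pi v)\theta$ for all $v$.*

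With Corollary 4.4, this shows that equivalent cores are isomorphic. In particular, they have the same free variables. We need one more property of cores.

**Lemma 4.6.** *Let $\alpha,\alpha'$ be atoms of a core, and let $\theta$ be an injection from its universal variables to the generic constants. If $\mathrm{sk}(\alpha')\theta$ is an instance of $\mathrm{sk}(\alpha)$, then $\alpha=\alpha'$.*

*Proof.* Replacing each $\theta(u)$ by $u$ shows that $\mathrm{sk}(\alpha')$ is a substitution instance of $\mathrm{sk}(\alpha)$. Skolem functions that make the latter identically true therefore do the same for the former. If $\alpha\ne\alpha'$, then $\alpha'$ can be replaced by $\top$, a contradiction. ∎

## 5 Parity Structures

**Definition 5.1.** A *sorted structure* $\mathbf D$ for a normal query $\varphi$ consists of:

1. a finite non-empty set $D_v$ for each variable $v$;
2. an element $0_x\in D_x$ for each free variable $x$;
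3. a set $D_\alpha\subseteq\prod_{v\in\mathrm{fv}(\alpha)}D_v$ for each atom $\alpha$.

We evaluate $\varphi$ in $\mathbf D$ by letting $v$ range over $D_v$, assigning $0_x$ to $x$, and reading $\alpha$ as $D_\alpha$. Definition 2.1 applies to the disjoint union of the sorts, with all maps required to preserve sorts.

Let $P(u)=\{v\mid v\prec^+u\}$. A *refutation* of $\varphi$ in $\mathbf D$ is a family of functions $\sigma_u\colon\prod_{v\in P(u)}D_v\to D_u$, one for each universal $u$, such that no assignment $d$ with
$$d(x)=0_x\ \text{ for all free $x$},\qquad d(u)=\sigma_u(d|_{P(u)})\ \text{ for all universal $u$}$$
satisfies all the atoms. We use $\prec$ rather than $<$ because isomorphisms preserve it.

**Proposition 5.2.** *Let $\varphi$ be normal, with $|\mathrm{fv}(\varphi)|\le k<\mathrm{bw}(\varphi)$. There are sorted structures $\mathbf D^0,\mathbf D^1$, with $|D^0_v|=|D^1_v|$ for all $v$, such that:*

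1. *$\mathbf D^0\models\varphi$;*
2. *$\varphi$ has a refutation in $\mathbf D^1$;*
3. *some $k$-system from $\mathbf D^0$ to $\mathbf D^1$ contains $\{(0_x,0_x)\mid x\in\mathrm{fv}(\varphi)\}$.*

For sentences and the ordinary pebble game, such a separation is proved in [11]. Appendix C gives a direct construction that also handles free variables and counting.

## 6 From Sorts to Self-Joins

Let $\varphi$ be a core and $\mathbf M$ its term model, with $s$ large for $\varphi$. A *copy* is an injection $\theta$ from the universal variables of $\varphi$ into $C$. Put $v^\theta=[\mathrm{sk}(v)\theta]$. For fixed $\theta$ these elements are pairwise distinct, by (1).

**Definition 6.1.** Let $\mathbf D$ be a sorted structure for $\varphi$. The ordinary structure $\mathbf M[\mathbf D]$ is defined as follows.

Its elements are the pairs $(a,d)$, where the *base* $a$ lies in $M$, and $d$ gives a *component* $d_\theta\in D_v$ for every copy $\theta$ and variable $v$ with $a=v^\theta$.

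A tuple $((a_1,d^1),\dots,(a_r,d^r))$ belongs to $R$ if:

1. $(a_1,\dots,a_r)$ belongs to $R$ in $\mathbf M$; and
2. for each copy $\theta$ and each atom $\alpha=R(v_1,\dots,v_r)$ with $a_i=v_i^\theta$ for all $i$, the rule $v_i\mapsto d^i_\theta$ is a well-defined assignment and belongs to $D_\alpha$.

Each $x\in X$ is assigned the element with base $[x]$ whose components, if it has any, are all $0_x$.

**Example 6.2.** One copy would not suffice. The query $\forall u.\forall v.\exists y.\,E(u,y)\wedge E(v,y)$ is a core. Two constants $c,c'$ can be answered by either $f_y(c,c')$ or $f_y(c',c)$. To falsify the query, we must constrain both answers.

**Proposition 6.3 (Transfer).**

1. *If $\mathbf D\models\varphi$, then $\mathbf M[\mathbf D]\models\varphi$.*
2. *If $\varphi$ has a refutation in $\mathbf D$, then $\mathbf M[\mathbf D]\not\models\varphi$.*
3. *Every query true in $\mathbf M[\mathbf D]$ is true in $\mathbf M$.*
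4. *If $|X|\le k$ and $\mathbf D^0,\mathbf D^1$ are as in Proposition 5.2, then $\mathbf M[\mathbf D^0]$ and $\mathbf M[\mathbf D^1]$ agree on all counting formulas of width at most $k$ with free variables in $X$.*

*Proof.* (1) Let $g_y$ be Skolem functions for $\varphi$ in $\mathbf D$, and let $\mathrm{sk}(y)=f_y(u_1,\dots,u_r)$. On arguments $(a_1,d^1),\dots,(a_r,d^r)$, give $f_y$ the value $(a,d)$ defined as follows. The base is $a=f_y(a_1,\dots,a_r)$, computed in $M$. If $a=v^\theta$, then equation (1) gives $v=y$ and $a_i=u_i^\theta$ for all $i$. We may therefore put $d_\theta=g_y(d^1_\theta,\dots,d^r_\theta)$.

Now evaluate an atom $\mathrm{sk}(\alpha)$ at arbitrary values $([t_u],d^u)$ of the universal variables. The first condition of Definition 6.1 holds by the definition of $\mathbf M$.

For the second, suppose that the bases match an atom $\alpha'$ in a copy $\theta$. By equation (1), substituting the $t_u$ into $\mathrm{sk}(\alpha)$ gives $\mathrm{sk}(\alpha')\theta$. Lemma 4.6 yields $\alpha=\alpha'$. Hence $t_u=\theta(u)$ for each $u$ occurring in $\mathrm{sk}(\alpha)$. The $\theta$-components of the tuple are then the value of $\mathrm{sk}(\alpha)$ in $\mathbf D$ at the arguments $d^u_\theta$, and this value belongs to $D_\alpha$.

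(2) Let $(\sigma_u)$ be a refutation, and suppose that $\mathbf M[\mathbf D]\models\varphi$. We assign the bound variables in the order $<$, keeping the rest of the prenex form true. Existential variables receive witnesses.

For a universal variable, choose as base a constant $c\in C$ that occurs in no earlier base. We must give a component for each copy $\theta$ and variable $u'$ with $\theta(u')=c$. Suppose that, for every $v\in P(u')$, an element with base $v^\theta$ has already been chosen. Then take the first such element for each $v$, and apply $\sigma_{u'}$ to their $\theta$-components. Otherwise choose the component arbitrarily.

At the end all atoms hold, and the bases form a fresh assignment satisfying all atoms in $\mathbf M$. Apply Lemma 4.3 and then Proposition 4.5. The homomorphism obtained does not involve $*$. So there are an isomorphism $\pi$ from $\varphi$ to itself and a copy $\theta$ such that each variable $v$ received the base $(\pi v)^\theta$.

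Let $d(\pi v)$ be the $\theta$-component of the value of $v$. Then $d(x)=0_x$ for free $x$. Since $\pi$ permutes the atoms, Definition 6.1 shows that $d$ satisfies every atom in $\mathbf D$.

Let $u$ be universal and $v\in P(\pi u)$. Then $\pi^{-1}v\prec^+u$, so $\pi^{-1}v$ was assigned before $u$. It is also the only variable that received the base $v^\theta$. Our choice at $u$ therefore gave
$$d(\pi u)=\sigma_{\pi u}(d|_{P(\pi u)}).$$
This holds for all $u$, contradicting the definition of a refutation.

(3) Taking bases is a surjective homomorphism of structures that respects the assignment of $X$. Such maps preserve positive formulas.

(4) Let $\mathcal F$ be the sorted $k$-system. Consider sets $p$ of at most $k$ pairs $((a,d),(a,d'))$ with equal bases. For a copy $\theta$, let $p_\theta$ consist of the corresponding pairs $(d_\theta,d'_\theta)$, taken in sort $v$ when $a=v^\theta$. Let $\mathcal F'$ be the set of those $p$ for which every $p_\theta$ lies in $\mathcal F$.

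An element is determined by its base and components, so each $p\in\mathcal F'$ is a partial injection. It preserves and reflects both conditions of Definition 6.1, since it preserves bases and each $p_\theta$ is a partial isomorphism. Clearly $\mathcal F'$ is closed under restriction.

If $|p|<k$, then $|p_\theta|<k$ for all $\theta$. Take the bijections $g_\theta$ supplied by $\mathcal F$. Then $(a,d)\mapsto(a,(g_\theta(d_\theta))_\theta)$ is a bijection as required for $p$.

The two structures have the same size, so $\mathcal F'$ is a $k$-system. It contains the map that matches the two assignments of $X$. Now apply Lemma 2.2. ∎

**Theorem 6.4 (Separation).** *Let $\varphi$ be a core with $\mathrm{fv}(\varphi)\subseteq X$ and $|X|\le k<\mathrm{bw}(\varphi)$. Let $\psi_1,\dots,\psi_n$ be queries with free variables in $X$, none of them entailed by $\varphi$. There are two finite structures, with assignments of $X$, such that:*

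1. *exactly one of them satisfies $\varphi$;*
2. *neither satisfies any $\psi_i$;*
3. *they agree on all counting formulas of width at most $k$ with free variables in $X$.*

*Proof.* Take $s$ large for $\varphi$ and for all the $\psi_i$. By Corollary 4.4, no $\psi_i$ holds in $\mathbf M$. Propositions 5.2 and 6.3 show that $\mathbf M[\mathbf D^0]$ and $\mathbf M[\mathbf D^1]$ are as required. ∎

*Proof of Theorem 3.2.* Lemma 2.4(2) gives $\mathrm{lw}(\varphi)\le\mathrm{bw}(\psi)$. Conversely, let $\delta\equiv\psi$ be a counting formula of width at most $k$.

If $x$ is not free in $\delta$ and $x'$ is new, then $\psi\equiv\psi[x'/x]$. Both are cores, so they have the same free variables, and $x$ is not free in $\psi$. Thus $X=\mathrm{fv}(\delta)$ contains $\mathrm{fv}(\psi)$, and $|X|\le k$.

If $k<\mathrm{bw}(\psi)$, Theorem 6.4 gives two structures that agree on $\delta$ and disagree on $\psi$. This is impossible, so $k\ge\mathrm{bw}(\psi)$. ∎

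## 7 Beyond Conjunction

Theorem 6.4 separates one query while keeping others false. This suffices for arbitrary Boolean combinations. Write $\oplus$ for exclusive disjunction. The following normal form is a version, modulo $2$, of the inclusion–exclusion with cancellation used for counting answers in [9].

**Lemma 7.1.** *Every Boolean combination $\gamma$ of queries is equivalent to $\varphi_1\oplus\dots\oplus\varphi_n$ for some pairwise inequivalent cores $\varphi_i$, with $n\ge0$. These cores are computable from $\gamma$, and are unique up to order and isomorphism.*

*Proof.* Every Boolean function is an exclusive disjunction of conjunctions, and conjunctions of queries are queries. Replace each conjunction by a core and cancel equivalent pairs.

For uniqueness, take the exclusive disjunction of two expressions for $\gamma$ and cancel again. The result is unsatisfiable. If any terms remained, one of them would entail none of the others. By Corollary 4.4, its term model for large $s$ would satisfy exactly one term, a contradiction. So the terms of the two expressions match up to equivalence, and hence up to isomorphism. ∎

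**Theorem 7.2.** *With the notation of Lemma 7.1,*
$$\mathrm{lw}(\gamma)=\max\Bigl\{\,\Bigl|\bigcup_i\mathrm{fv}(\varphi_i)\Bigr|,\ \mathrm{bw}(\varphi_1),\ \dots,\ \mathrm{bw}(\varphi_n)\Bigr\}.$$
*This width is attained by a computable Boolean combination of queries. No counting formula of smaller width is equivalent to $\gamma$.*

*Proof.* For the upper bound, rewrite each $\varphi_i$ by Lemma 2.4(2).

Let $\delta\equiv\gamma$ be a counting formula of width at most $k$, and put $X=\mathrm{fv}(\delta)$. If $x\notin X$ and $x'$ is new, then $\gamma\equiv\gamma[x'/x]$. By uniqueness, each $\varphi_i$ is isomorphic to some $\varphi_j[x'/x]$, so $x$ is not free in $\varphi_i$. Hence all free variables of the $\varphi_i$ lie in $X$, and there are at most $k$ of them.

Suppose that $I=\{i\mid\mathrm{bw}(\varphi_i)>k\}$ is non-empty. We have
$$\bigoplus_{i\in I}\varphi_i\ \equiv\ \delta\oplus\bigoplus_{i\notin I}\varphi_i,$$
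and the right side can be written with width at most $k$. Choose $i\in I$ such that $\varphi_i$ entails no other $\varphi_j$ with $j\in I$. Apply Theorem 6.4 to $\varphi_i$ and these other queries. The two structures disagree on the left side and agree on the right side, a contradiction. ∎

## 8 Concluding Remarks

For a query without universal quantifiers there is a single copy, and the term model is the canonical database together with isolated points. The construction of §6 then becomes a parity construction over the core, as in [1, 3]. Every normal query without self-joins is a core, so Theorem 3.2 also contains the width formula of [11]. The additional ingredients for self-joins are the rigidity of cores and the use of independent components for all copies.

Our cores are cores of queries. They differ from the Q-cores of [8], which are substructures of the template of a quantified constraint satisfaction problem.

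Finiteness of the structures only strengthens the lower bounds. Equivalent queries have homomorphisms in both directions, and the proof of Lemma 4.2 works for infinite structures too. Theorems 3.2 and 7.2 therefore give the same values when equivalence is taken over all structures. We have not treated equality atoms in the input queries, although the competing formulas may use them.

## A Proofs of Section 2

*Proof of Lemma 2.2.* Use induction on the formula, for assignments of its free variables with values in the domain of $p\in\mathcal F$. Atoms and Boolean connectives are immediate.

Consider $\exists^{\ge n}v.\chi$. If $v$ is not free in $\chi$, use the induction hypothesis and $|A|=|B|$. Otherwise $\chi$ has fewer than $k$ other free variables. Restrict $p$ to their values and take the bijection $g$ of Definition 2.1. By induction, $a$ is a witness in $\mathbf A$ exactly when $g(a)$ is a witness in $\mathbf B$. ∎

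*Proof of Lemma 2.4.* (1) Proceed by induction on the query. Atoms, $\top$ and conjunctions are immediate, so it suffices to quantify a conjunction of factors.

For $\forall u$, quantify separately each factor in which $u$ is free, and rename the resulting bound variables apart.

For $\exists y$, leave aside the factors in which $y$ is not free. If none remain, drop the quantifier. Otherwise merge the remaining factors into one block, pulling out the leading quantifiers of those that are already blocks. The new hypergraph is connected through $y$.

(2) Use induction on factors. Only blocks need an argument. Take an optimal tree decomposition of $G_\beta$. Every clique lies in a bag. So we can root the decomposition at a bag containing $\mathrm{fv}(\beta)$, and attach each $\chi_i$, already rewritten, to a bag containing $\mathrm{fv}(\chi_i)$.

Working up from the leaves, conjoin at each bag the factors attached there and the formulas of its children. Then quantify those variables of $Y$ for which this bag is the highest one containing them. Omit subtrees to which no factor is attached.

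Each $y\in Y$ is quantified once, above all its occurrences. The result therefore arises from $\beta$ by the stated rules. Every new subformula has its free variables within one bag.

(3) Use induction on factors. In a block, the atoms of each $\chi_i$ are joined to one another by the induction hypothesis. If $y\in Y$ is free in both $\chi_i$ and $\chi_j$, it joins an atom of one to an atom of the other. Connectivity of the hypergraph finishes the proof. ∎

## B Proofs of Section 4

*Proof of Lemma 4.2.* Take a model of $\varphi$ with Skolem functions. The constants $h(u)$ are pairwise distinct. Given values of the universal variables of $\psi$, interpret each $h(u)$ as the value of $u$. Interpret $*$ and the other generic constants as one fixed element.

Give each existential $y$ the value of $h(y)$. By condition 2 of Definition 4.1, this depends only on universal variables $u<y$. By condition 3, all atoms hold. So the prenex form of $\psi$ is true. ∎

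*Proof of Lemma 4.3.* For each atom $\alpha$ of $\psi$, choose an atom $\alpha'$ of $\varphi$ and values of the universal variables of $\varphi$ at which $\mathrm{sk}(\alpha')$ evaluates to $a(\alpha)$. Record the value of $u$ as $a(u_\alpha)$, for a new unknown $u_\alpha$. Together with the variables of $\psi$, this gives a set $W$ of at most $s$ unknowns.

Comparing arguments shows that $a$ solves in $M$ a system of equations of the forms $\xi=\xi'$ and $\xi=f(\xi_1,\dots,\xi_r)$, with $r\ge0$. Add the equations that set each free or universal variable of $\psi$ equal to the constant assigned to it. We shall solve this system in ground terms.

Put $\xi\sim_0\xi'$ if $a(\xi)=a(\xi')$. Let $\sim_{i+1}$ be the least equivalence relation containing $\sim_i$ and all pairs $(\xi_j,\xi'_j)$ that arise from equations $\xi=f(\bar\xi)$ and $\xi'=f(\bar\xi')$ with $\xi\sim_i\xi'$. Since $|W|\le s$, the sequence has stabilised by step $s$.

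By induction on $i\le s$, if $\xi\sim_i\xi'$ then the coloured trees $a(\xi)$ and $a(\xi')$ agree down to depth $2s-i$. So each class $K$ of $\sim_s$ determines a tree $T_K$, the common part of its values down to depth $s$.

If $\xi\in K$ has an equation $\xi=f(\xi_1,\dots,\xi_r)$, then $f$ is the root symbol of $T_K$. By stability, the classes $K_j$ of the $\xi_j$ depend only on $K$. Draw an edge from $K$ to each $K_j$. The $j$-th subtree of $T_K$ is $T_{K_j}$ cut off below depth $s-1$. Hence a path of length $p\le s$ from $K$ to $K'$ gives a node at depth $p$ in $T_K$ that has the root symbol and root colour of $T_{K'}$.

A shortest cycle would have length at most $s$. It would repeat the root colour of some $T_K$ at another node, which the choice of colours forbids. So the graph is acyclic.

Define $h(K)=f(h(K_1),\dots,h(K_r))$ if $K$ has an equation as above, and $h(K)=*$ otherwise. Put $h(\xi)=h(K)$ for $\xi\in K$. These terms have depth less than $s$ and solve the system. This gives conditions 1 and 3 of Definition 4.1.

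Every node of $h(\xi)$ other than a $*$ is a node of $a(\xi)$ with the same symbol. Freshness of $a$ therefore gives condition 2. If $h(v)$ contains no $*$, it is the whole of $a(v)$ without colours. Its depth is less than $2s$, so any term with value $a(v)$ equals $h(v)$. Thus $a(v)=[h(v)]$. ∎

*Proof of Proposition 4.5.* By Corollary 4.4 there is also a homomorphism $\varphi\to\psi$, and each step below applies to it as well. So whenever we obtain an inequality between a count for $\psi$ and the same count for $\varphi$, it is an equality. We refer to this as *counting*.

*Atoms.* For each atom $\alpha$ of $\psi$, choose an atom $\pi\alpha$ of $\varphi$ and a substitution $\theta_\alpha$ with $h(\alpha)=\mathrm{sk}(\pi\alpha)\theta_\alpha$. Suppose that some atom of $\varphi$ is missed, and replace it by $\top$ to get $\varphi'$. Then $h$ is a homomorphism $\psi\to\varphi'$, so $\varphi'\models\psi\models\varphi$. This is impossible for a core.

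Thus $\pi$ is onto, and it is bijective by counting. It induces a bijection between argument positions of atoms.

*Kinds of position.* A generic constant is not an instance of $\mathrm{sk}(v)$ for free or existential $v$. So positions holding universal variables go to such positions, and onto them by counting.

A position holding a free variable $x$ then goes to a non-universal position, which must hold $x$. By counting, these positions also correspond exactly. Hence so do the positions holding existential variables.

*Existential variables.* Let $y$ be existential. The head symbol of $h(y)$ is $f_{y'}$, where $y'$ is the variable at the image of any position of $y$. Put $\pi y=y'$. This map is onto, since every variable occurs in an atom. It is bijective by counting.

*Universal variables.* For universal $u$, write $\mathrm{Ex}(u)$ for the set of existential variables quantified in the scope of $\forall u$.

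Let $u'$ be universal in $\varphi$. If $\pi\alpha$ and $\pi\alpha'$ share a variable $\pi y\in\mathrm{Ex}(u')$, then $\alpha$ and $\alpha'$ share $y$. So $\theta_\alpha(u')$ and $\theta_{\alpha'}(u')$ are the same argument of $h(y)$. By Lemma 2.4(3), the term $\theta_\alpha(u')$ is the same for all atoms $\pi\alpha$ in the scope of $u'$. Call it $\theta(u')$. Then $h(\alpha)=\mathrm{sk}(\pi\alpha)\theta$ for every $\alpha$.

Any position of $u'$ comes from a position of a universal variable $u$ with $h(u)=\theta(u')$. Since $h$ is injective on universal variables, $u$ depends only on $u'$. The map $u'\mapsto u$ is onto, and bijective by counting. Let $\pi$ be its inverse. Then $\theta$ is an injection into the generic constants, and $h(v)=\mathrm{sk}(\pi v)\theta$ for all $v$.

*The relation $\prec$.* Fix a universal variable $u$ of $\psi$. If $\pi y\in\mathrm{Ex}(\pi u)$, then $h(u)$ occurs in $h(y)$, so $u<y$.

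Consider the atoms $\alpha$ for which $\pi\alpha$ lies in the scope of $\pi u$. They are joined by chains through such variables $y$. One of them contains $u$, and so lies in the scope of $u$.

If an atom in the scope of $u$ contains an existential $y>u$, then the two scopes are nested, with $\exists y$ inside. All atoms containing $y$ then lie in the scope of $u$. Propagating along the chains gives $\pi^{-1}\mathrm{Ex}(\pi u)\subseteq\mathrm{Ex}(u)$. Counting $\sum_u|\mathrm{Ex}(u)|$ gives equality for every $u$.

Thus $u\prec y$ exactly when $\pi u\prec\pi y$. By Lemma 2.4(3), the atoms in the scope of $u$ are exactly those containing $u$ or a member of $\mathrm{Ex}(u)$. Moreover, $y\prec u$ says that $y$ occurs in one of these atoms and is not in $\mathrm{Ex}(u)$. So $\pi$ preserves and reflects this relation too. ∎

## C Proofs of Section 5

We use two standard facts.

- **(Parity)** In a finite connected graph, prescribe a value in $\mathbb F_2$ at each vertex. If these values sum to $0$, the edges can be labelled in $\mathbb F_2$ so that the labels at each vertex sum to its value. To see this, pair up the vertices of value $1$ and add paths joining the pairs.
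- **(Havens [17])** If a non-empty graph $G$ has treewidth at least $k$, one can choose a connected component $\eta(S)$ of $G-S$ for each set $S$ of at most $k$ vertices, so that $S\subseteq S'$ implies $\eta(S')\subseteq\eta(S)$.

*Proof of Proposition 5.2.* Suppose first that some atom $\alpha$ has more than $k$ variables. Let all sorts be singletons and all relations be full, except that $D^1_\alpha=\varnothing$. The partial identity maps of size at most $k$ form a $k$-system, and the other claims are immediate.

Otherwise there is a block $\beta=\exists Y.(\chi_1\wedge\dots\wedge\chi_m)$ whose graph $G=G_\beta$ has treewidth at least $k$. Put $Z=\mathrm{fv}(\beta)$ and $L=\{1,\dots,k+1\}$, and fix $y_0\in Y$. If $\chi_i$ is not an atom, let $u_i$ be the variable of its outermost quantifier, which is universal.

*Sites and checks.* The *sites* are the variables $z\in Z$ and the pairs $(y,j)\in Y\times L$. Write $y^j=(y,j)$ and $z^j=z$.

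The *checks* are the triples $(i,j,l)$ with $1\le i\le m$ and $j,l\in L$. The check $(i,j,l)$ is incident with the sites $v^j$ for $v\in\mathrm{fv}(\chi_i)$.

*Layer $j$* consists of the sites $(y,j)$ and the checks $(i,j,l)$. The layers are disjoint. Each is connected in the incidence graph, and each $z\in Z$ is incident with a check in every layer.

For $\varepsilon\in\{0,1\}$, define a *charge* $t^\varepsilon$ on sites. Put $t^\varepsilon(y_0^1)=\varepsilon$, put $t^\varepsilon(y_0^j)=1$ for $j\ge2$, and let all other charges be $0$.

*Sorts.* The sorts of $\mathbf D^\varepsilon$ are as follows.

- For $v\in Y\cup Z$, take the pairs $(v^j,b)$, where $b$ labels the checks incident with $v^j$ by bits that sum to $t^\varepsilon(v^j)$.
- For an existential variable bound in $\chi_i$, take the pairs $(e,b)$, where $e$ is a check $(i,j,l)$ and $b$ labels the sites incident with $e$ by bits that sum to $0$.
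- For $u_i$, take $L$.
- For every other variable, take a singleton.

In the first two cases, the first entry is the *location* of the element. For a free variable $x\in Z$, put $0_x=(x,0)$. Corresponding sorts have the same size, since every site is incident with a check.

*Relations.* Call an assignment of $\mathrm{fv}(\chi_i)$ *balanced* if, for some $j$, it has the form $v\mapsto(v^j,b_v)$ with
$$\sum_{v\in\mathrm{fv}(\chi_i)}b_v(i,j,l)=0\qquad\text{for all }l\in L.$$
Atoms outside $\beta$ are interpreted as full relations. If $\chi_i$ has no existential quantifier, its single atom holds when the assignment of $\mathrm{fv}(\chi_i)$ is balanced. Otherwise an atom $\alpha$ of $\chi_i$ holds when:

- the existential variables of $\alpha$ that are bound in $\chi_i$ have a common value $(e,b)$, say with $e=(i,j,l)$;
- $u_i$, if it occurs in $\alpha$, has value $l$;
- each $v\in\mathrm{fv}(\chi_i)$ that occurs in $\alpha$ has a value $(v^j,b_v)$ with $b_v(e)=b(v^j)$.

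**Claim 1.** *A balanced assignment satisfies $\chi_i$. For an unbalanced one, there is a value of $u_i$ such that no further extension satisfies all atoms of $\chi_i$; if $\chi_i$ is an atom, it is simply false.*

Only the case with existential quantifiers needs proof. Take a balanced assignment and a value $l$ of $u_i$, and put $e=(i,j,l)$. Give every existential variable bound in $\chi_i$ the value $(e,b)$ with $b(v^j)=b_v(e)$. All atoms then hold, whatever the values of the other universal variables.

Conversely, suppose that an extension with $u_i=l$ satisfies all atoms. By Lemma 2.4(3), the existential variables bound in $\chi_i$ all have the same value. It is located at a check $(i,j,l)$, because $u_i$ occurs in an atom. So each $v\in\mathrm{fv}(\chi_i)$ is located at $v^j$, and the displayed equation holds for this $l$. The index $j$ is determined by the original assignment, since $\mathrm{fv}(\chi_i)$ meets $Y$. If such extensions exist for all $l$, the assignment is therefore balanced. This proves the claim.

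For an assignment $z\mapsto(z,b_z)$ of $Z$, let $q_j$ be the sum of all bits $b_z(e)$ with $e$ in layer $j$. Each $z$ has charge $0$, so
$$\textstyle\sum_{j\in L}q_j=0.\tag{2}$$

**Claim 2.** *The assignment extends to $Y$ so as to be balanced on every $\mathrm{fv}(\chi_i)$ if and only if $q_j=t^\varepsilon(y_0^j)$ for some $j$.*

In such an extension, connectivity of the block places all of $Y$ in one layer $j$. Summing the equations of that layer gives $q_j+t^\varepsilon(y_0^j)=0$. For the converse, apply (Parity) to layer $j$, prescribing the charge at each site and the sum $\sum_zb_z(e)$ at each check $e$. This proves the claim.

*Proof of (1).* In $\mathbf D^0$, the condition of Claim 2 can fail only if $(q_1,\dots,q_{k+1})=(1,0,\dots,0)$. Equation (2) excludes this. So $\beta$ holds under every assignment of $Z$. All atoms outside $\beta$ are full, and hence $\mathbf D^0\models\varphi$.

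*Proof of (2).* We first force $q_j=0$ for all $j$. By Definition 2.3, either $\beta$ is a conjunct of $\varphi$, or it is the body of a factor $\forall u^*.\beta$ with $u^*\in Z$.

In the first case, $Z$ consists of free variables, whose bits are all zero. In the second case, let every universal variable of $Z$ other than $u^*$ take the value with all bits zero. The existential variables of $Z$ belong to $P(u^*)$, and their contributions to the $q_j$ sum to $0$. Since $u^*$ meets every layer, it has a value that cancels all these contributions. Let $\sigma_{u^*}$ choose such a value.

Next, every variable of $\mathrm{fv}(\chi_i)$ that is bound in $\varphi$ belongs to $P(u_i)$. For existential variables this is the definition of $\prec$. For a universal $z\in Z$, we have $z\prec y\prec u_i$ for any $y\in Y\cap\mathrm{fv}(\chi_i)$. So we may let $\sigma_{u_i}$ choose the value given by Claim 1 whenever the assignment of $\mathrm{fv}(\chi_i)$ is unbalanced. Choose the remaining functions arbitrarily.

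In $\mathbf D^1$ all charges $t^1(y_0^j)$ equal $1$. By Claim 2, any assignment that follows these functions is unbalanced on some $\mathrm{fv}(\chi_i)$. By Claim 1 it falsifies an atom. So the functions form a refutation.

*Proof of (3).* We move the difference between the two charges along a haven, as in [13]. Identify each vertex $v$ of $G$ with the site $v^1$, and let $\eta$ be given by (Havens).

A *shift with defect $r$*, for a vertex $r$ of $G$, is a labelling $g$ of the incidences by bits such that:

- the labels at each check sum to $0$;
- the labels at each site $n\ne r$ sum to $t^0(n)+t^1(n)$;
- the labels at $r$ sum to $t^0(r)+t^1(r)+1$.

Such a shift gives a map $\hat g$ from $\mathbf D^0$ to $\mathbf D^1$, defined on all elements not located at $r$. It adds to the bits of an element the labels of $g$ at its location, and it fixes elements without a location. In each sort, it is a bijection on the elements at any location other than $r$.

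The map $\hat g$ is a partial isomorphism. It keeps locations, and it adds the same bit to both sides of each condition $b_v(e)=b(v^j)$. It acts in the same way on all existential sorts of a given $\chi_i$. It preserves and reflects balance, because the labels at each check sum to $0$.

For a partial map $p$, let $S_p$ be the set of vertices of $G$ that are locations of elements of its domain. Let $\mathcal F$ consist of the maps $p$ of size at most $k$ that are restrictions of some $\hat g$ with defect in $\eta(S_p)$. This family is closed under restriction, by the monotonicity of $\eta$.

Let $p\in\mathcal F$ have size less than $k$, witnessed by $g$ with defect $r$. Call a location *occupied* if an element of the domain of $p$ lies there. For each location $\lambda$, choose
$$r_\lambda\in\eta\bigl(S_p\cup(\{\lambda\}\cap V(G))\bigr)\subseteq\eta(S_p),$$
and choose a path from $r$ to $r_\lambda$ in $G-S_p$. Turn this path into a walk in the incidence graph that avoids all occupied locations, as follows.

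- Replace an edge inside $\mathrm{fv}(\chi_i)$ by a step through an unoccupied check $(i,1,l)$.
- Replace any other edge, which lies inside $Z$, by a path through a layer $j\ge2$ that contains no occupied location.

Both choices are possible because fewer than $k$ locations are occupied.

Adding this walk to $g$, modulo $2$, gives a shift $g_\lambda$ with defect $r_\lambda\ne\lambda$. It agrees with $g$ at all occupied locations. Now map the elements located at $\lambda$ by $\hat g_\lambda$, for each $\lambda$, and fix the elements without a location. This is a sort-preserving bijection. Each extension of $p$ by one of its pairs lies in $\mathcal F$, witnessed by $g_\lambda$, or by $g$ for an element without a location. So $\mathcal F$ is a $k$-system.

Finally, let $p=\{(0_x,0_x)\mid x\in\mathrm{fv}(\varphi)\}$. Then $|p|\le k$ and $S_p\subseteq Z$. The graph $G-S_p$ is connected and contains $y_0$, so $y_0\in\eta(S_p)$. The zero labelling is a shift with defect $y_0$, and its map extends $p$. Hence $p\in\mathcal F$. ∎
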